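\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Plateaus of sign-changing solutions to the infinity Laplace equation with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\Delta_\infty u=\lambda_+(u^+)^\gamma-\lambda_-(u^-)^\gamma$, $0\le\gamma<3$, with no assumption on the sign of $u$. We prove that solutions leave their plateaus at the sharp rate $\mathrm{dist}^{4/(3-\gamma)}$, with a constant independent of the dimension. This was known for non-negative solutions. The proof rests on a minimum principle for an explicit scale invariant function of $(x,u,|Du|)$. For $\gamma>0$, the same principle shows that the boundary of the plateau has Hausdorff dimension at most $n-1$.

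\medskip
\noindent\textbf{Keywords:} Infinity Laplacian, dead cores, two-phase problems, regularity

\medskip
\noindent\textbf{AMS Subject Classifications:} 35J94, 35R35, 35B65
\end{abstract}

\section{Introduction}

The infinity Laplacian, $\Delta_\infty u=\langle D^2u\,Du,Du\rangle$, was introduced by Aronsson \cite{A1} in the study of optimal Lipschitz extensions, and its viscosity theory goes back to Jensen \cite{J}. Infinity harmonic functions are everywhere differentiable \cite{ES}. Recent preprints show that they are $C^{1,1/3}$ in the plane \cite{X} and have H\"older continuous gradients in every dimension \cite{O}. The function $x_1^{4/3}-x_2^{4/3}$ rules out anything better than $C^{1,1/3}$.

A strong absorption term produces plateaus, that is, open regions where the solution vanishes, and along their boundaries solutions are much flatter. Ara\'ujo, Leit\~ao and Teixeira \cite[Theorem 4.2]{ALT} proved that a non-negative solution of $\Delta_\infty u=\lambda(u^+)^\gamma$, $0\le\gamma<3$, satisfies
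\begin{equation}\label{old}
u(x)\le C|x-x_0|^{\alpha},\qquad \alpha=\frac4{3-\gamma},
\end{equation}
at every $x_0\in\partial\{u>0\}$. They deduced that this set has dimension less than $n$. See \cite{RTU} for the obstacle problem and \cite{DT} for other absorption terms. For $0<\gamma<3$, Chen and Jiang \cite{CJ} recently found the best constant in \eqref{old} and proved that the free boundary has locally finite $\mathcal H^{n-1}$ measure.

All these arguments use the sign of $u$. In \cite{ALT}, blow-ups are non-negative infinity harmonic functions with a zero, and so they vanish. In \cite{CJ}, a compactly supported barrier is placed below $u$. Once $u$ changes sign, both devices are lost. For instance, Aronsson's solutions of homogeneity $j^2/(2j-1)$, $j\in\mathbb N$, see \cite{A2}, become candidate blow-ups, and $\alpha$ may exceed any given number of these exponents or coincide with one of them. Improved decay for sign-changing solutions has been obtained when the negative part is small in size or in density \cite{DSS}; see \cite{ATU} for Lipschitz estimates in another two-phase problem. For the Laplacian one turns to monotonicity formulas \cite{W,FS}, which come from an integral structure that $\Delta_\infty$ lacks.

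In this paper we remove the sign assumption. We study
\begin{equation}\label{eq}
\Delta_\infty u=f(u):=\lambda_+(u^+)^\gamma-\lambda_-(u^-)^\gamma\quad\text{in }\Omega\subset\mathbb R^n,
\end{equation}
where $\lambda_\pm\ge0$, and $\lambda_\pm>0$ if $\gamma=0$. Put $\lambda=\max\{\lambda_+,\lambda_-\}$. Our main result, Theorems \ref{main} and \ref{zero}, is that if $x_0$ lies on the boundary of a plateau and $B_R(x_0)\Subset\Omega$, then
\begin{equation}\label{new}
|u(x)|\le C(\gamma)\Big(R^{-\alpha}\sup_{B_R(x_0)}|u|+\lambda^{\frac1{3-\gamma}}\Big)|x-x_0|^\alpha\quad\text{in }B_R(x_0).
\end{equation}
Nothing is assumed about the size of either phase or the shape of the plateau. The estimate also holds at every zero near which $u$ does not change sign, and at limits of such zeros, so it contains \eqref{old}. The exponent is optimal. In contrast with \cite{CJ}, the dependence on $\sup|u|$ cannot be removed, Remark \ref{example}.

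The main tool is a substitute for Weiss's monotonicity formula, Theorem \ref{minp}. It is a gradient bound in the spirit of Modica \cite{Mo}, modelled on planar $\alpha$-homogeneous solutions rather than on one-dimensional ones. It is written in terms of the known first integral $\frac14|Du|^4-\int_0^uf$, compare \cite{CF}, and proved by a version of the weak Bernstein method of Barles \cite{Ba}. No differentiability of $u$ is used.

The minimum principle loses no constant. This lets us match upper and lower growth rates, as was done in \cite{CJ} for one phase. We conclude that, for $0<\gamma<3$, the free boundary has Hausdorff dimension at most $n-1$, Theorem \ref{dim}. We do not prove that its $\mathcal H^{n-1}$ measure is locally finite when $u$ changes sign.

\section{Notations}

Solutions are continuous viscosity solutions in the sense of \cite{CIL}, and $n\ge2$. Until Section \ref{seczero} we assume $0<\gamma<3$. We write
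\[
\beta=\alpha-1=\frac{1+\gamma}{3-\gamma},\qquad F(z)=\int_0^zf,\qquad
\tau_\pm=\Big(\frac{\lambda_\pm}{\alpha^3\beta}\Big)^{\frac1{3-\gamma}}.
\]
Then $F\ge0$ and, for $s>0$,
\begin{equation}\label{hom}
\alpha zf(z)=4\beta F(z),\qquad F(s^\alpha z)=s^{4\beta}F(z),\qquad(\alpha\tau_\pm)^4=4F(\pm\tau_\pm).
\end{equation}
Equation \eqref{eq} is invariant under $u\mapsto r^{-\alpha}u(x_0+r\,\cdot)$, and $u\mapsto-u$ exchanges $\lambda_+$ and $\lambda_-$. We set
\[
S(x_0,r)=r^{-\alpha}\sup_{B_r(x_0)}|u|.
\]

The \emph{plateau} of $u$ is the interior of $\{u=0\}$. A \emph{one-phase zero} is a zero of $u$ with a neighborhood in which $u\ge0$ or $u\le0$. We denote by $\mathcal Z(u)$ the closure in $\Omega$ of the set of one-phase zeros. It contains the plateau and its boundary in $\Omega$. If $u\ge0$, it is the whole zero set.

For a locally Lipschitz function $u$, the Clarke gradient $\partial u(x)$ is the convex hull of all limits of $Du(x_i)$ with $x_i\to x$. Its graph is closed, and $u(x)-u(y)=p\cdot(x-y)$ for some $p\in\partial u(y')$ with $y'\in[x,y]$; see \cite{Cl}. We abbreviate $\langle D^2G\,V,V\rangle$ to $D^2G[V]$.

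\section{Preliminaries}

If $\lambda_\pm>0$, then $f$ is strictly increasing and the comparison principle holds \cite{CIL}. The Dirichlet problem in a ball, with continuous data, is then solved by Perron's method. As barriers one takes the solutions of $\Delta_\infty v=\pm m$ with the same data and $m$ large, which exist by \cite{LW}.

We need two known estimates. The second, with its proof, is from \cite{CJ}.

\begin{lemma}\label{basic}
Let $u$ solve \eqref{eq} in $B_r(x_0)$.
\begin{enumerate}
\item[(i)] If $|x-x_0|\le r/2$ and $p\in\partial u(x)$, then $|p|\le C\big(S(x_0,r)+\lambda^{1/(3-\gamma)}\big)r^\beta$, with $C$ absolute.
\item[(ii)] If $u\ge0$ and $u(x_0)=0$, then $u(y)\le\tau_+|y-x_0|^\alpha$ in $B_{r/2}(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=1$, $S=S(x_0,1)$ and $x\in B_{2/3}(x_0)$. In $B_{1/4}(x)\setminus\{x\}$, the function $\varphi(y)=k(|y-x|-|y-x|^2)$ satisfies $\Delta_\infty\varphi\le-k^3/2$. Hence $|u-u(x)|\le\varphi$ there, provided $3k/16\ge2S$ and $k^3/2>\lambda S^\gamma$. Young's inequality gives (i).

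(ii) Otherwise $u(y)>\theta s^\alpha$ for some $\theta>\tau_+$ and $|y-x_0|<s<r/2$. Let $\varphi(x)=\theta(s-|x-y|)^\alpha$. Then $\varphi-u$ has a positive maximum in $B_s(y)\setminus\{y\}$. At that point $\Delta_\infty\varphi>\lambda_+\varphi^\gamma\ge f(u)$, a contradiction.
\end{proof}

Given $z\in\mathbb R$ and $p\in\mathbb R^n$, set
\[
P=\tfrac14|p|^4-F(z),\qquad\varrho=|p|,\qquad\text{and, if }p\ne0,\qquad\nu=\frac p\varrho,\qquad g=\frac{f(z)}{\varrho^3}.
\]
Where $P>0$ we use $(x,z,\nu,P)$ as coordinates, so that $\varrho=\varrho(z,P)=(4P+4F(z))^{1/4}$. For a vector $\kappa\perp\nu$ and a $C^2$ function $G(x,z,\nu,P)$, define
\begin{equation}\label{TL}
\begin{aligned}
TG&=DG\cdot(\nu,\varrho,\kappa,0),\\
LG&=D^2G[(\nu,\varrho,\kappa,0)]+DG\cdot\big(2\kappa,\ g\varrho,\ -|\kappa|^2\nu-4g\kappa,\ \varrho^4|\kappa|^2\big).
\end{aligned}
\end{equation}
For a smooth solution, $\kappa$ would be the curvature vector of a gradient line and $T$ the derivative along it. Note that $L(G_1G_2)=G_1LG_2+G_2LG_1+2\,TG_1\,TG_2$. On functions of $(z,P)$ alone,
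\[
T=\varrho\,\partial_z,\qquad L=T^2+\varrho^4|\kappa|^2\partial_P .
\]

The next lemma describes what happens when a convex constraint on the gradient is saturated.

\begin{lemma}[Contact]\label{contact}
Let $u$ solve \eqref{eq} near $x_0$, and let $z_0=u(x_0)$. Let $\Pi(x,z,\nu)$ be positive and continuous near $\{(x_0,z_0)\}\times\mathbb S^{n-1}$, and put $\cB(x,z)=\{0\}\cup\{p\ne0:P\le\Pi\}$. Assume that
\begin{enumerate}
\item[(i)] $\partial u(x)\subset\cB(x,u(x))$ for $x$ near $x_0$;
\item[(ii)] $\cB(x_0,z_0)$ is convex, and its boundary meets $\partial u(x_0)$;
\item[(iii)] near each such contact point, $\Pi$ is $C^2$ and $\partial\cB(x_0,z_0)$ has positive principal curvatures.
\end{enumerate}
Then there are a contact point and a vector $\kappa\perp\nu$ for which
\[
TG=0\quad\text{and}\quad LG\ge0
\]
whenever $G$ is $C^2$ near that point, vanishes on $\{P=\Pi\}$, and has $G_P<0$.
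\end{lemma}

\begin{proof}
Two defining functions of the same side of a $C^2$ hypersurface have positively proportional gradients. Their Hessians are proportional on tangent vectors, with the same factor. So it suffices to treat $G=\Pi-P$. In this proof all functions are regarded as functions of $(x,z,p)$.

\emph{Step 1: smoothing.} After adding $|x-x_0|^4$ to $\Pi$, we may assume that contact occurs only over $x_0$ in a small closed ball $\overline B$ centered at $x_0$. Let
\[
f_j(z)=\int_0^zf'(s)\min\{1,j|s|\}\,ds,\qquad F_j(z)=\int_0^zf_j .
\]
Then $f_j\in C^1$, $f_j\to f$ uniformly, and $f-f_j$ is nondecreasing. Put
\[
G_j=\tfrac14|p|^4-F_j(z)-\Pi-c_j,
\]
where $c_j\to0$ is chosen so that the maximum of $G_j(x,u(x),p)$ over $x\in\overline B$ and $0\ne p\in\partial u(x)$ is zero. As $j\to\infty$, the maximum points approach the original contact set.

Let $\mathsf H(x,z,\cdot)$ be the Minkowski functional of the convex hull of $\{G_j(x,z,\cdot)\le0\}$. By (ii) and (iii), for large $j$ taking the hull does not alter the boundary near the original contact set. Thus $\mathsf H\le1$ on the graph of $(u,\partial u)$, with equality exactly at the maximum points of $G_j$. Near these points $\mathsf H$ is $C^2$ and $\mathsf H_{pp}$ is positive definite on $p^\perp$. Fix such a $j$.

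\emph{Step 2: doubling variables.} For $k\ge2$ let $H=\mathsf H^k/k$, and let $H^*(x,z,\xi)$ be its Legendre transform in $p$. For $\eta>0$ let $(x_\eta,y_\eta)$ maximize $u(x)-\Phi(x,y,u(y))$ over $\overline B\times\overline B$, where
\[
\Phi(x,y,z)=z+\eta H^*\Big(y,z,\frac{x-y}\eta\Big).
\]
Call the maximum $\eta m_\eta$. Since $H$ is convex in $p$, there are interior points of differentiability $y$ with $H(y,u(y),Du(y))$ arbitrarily close to $1/k$. Testing with $x=y+\eta\xi$, where $\xi$ is a subgradient of $H$ there, gives $\liminf m_\eta\ge1/k$.

The vectors $\xi_\eta=(x_\eta-y_\eta)/\eta$ are bounded, because $u$ is Lipschitz and $H^*$ is superlinear. Write $u(x_\eta)-u(y_\eta)=\eta\,\bar p_\eta\cdot\xi_\eta$ by the mean value theorem. Along a subsequence, $x_\eta,y_\eta\to\bar x$, $\xi_\eta\to\xi$ and $\bar p_\eta\to p\in\partial u(\bar x)$. Then
\[
1/k\le p\cdot\xi-H^*(\bar x,u(\bar x),\xi)\le H(\bar x,u(\bar x),p)\le1/k .
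\]
Hence $\mathsf H=1$ and $\xi=H_p$ at this point, and $p\cdot\xi=1$. Moreover $H_{pp}>0$ there. So $H^*$ is $C^2$ near $(\bar x,u(\bar x),\xi)$, with $H^*_x=-H_x$, $H^*_z=-H_z$ and $H^*_\xi=p$.

At the maximum point let $p_1=\Phi_x$ and $p_2=-\Phi_y/\Phi_z$. Both tend to $p$, and
\[
\Phi_z=1-\eta H_z+o(\eta),\qquad p_2-p_1=\eta(H_x+H_zp)+o(\eta).
\]
We claim that, for every $s\in\mathbb R$,
\begin{equation}\label{sums}
(1+\eta s)^2f(u(x_\eta))-\Phi_zf(u(y_\eta))\le D^2\Phi\big[((1+\eta s)p_1,\,p_2,\,|p_2|^2)\big].
\end{equation}
Indeed, let $\ell(y)=u(y_\eta)+p_2\cdot(y-y_\eta)$ and $v=u-\ell$. For every $\iota>0$ we have, locally,
\[
\Phi(x,y,u(y))\le\Phi(x,y,\ell(y))+\iota\big(|x-x_\eta|^2+|y-y_\eta|^2\big)+\Phi_zv(y)+C_\iota v(y)^2,
\]
where $\Phi_z$ is evaluated at the maximum point. Apply the theorem on sums \cite[Theorem 3.2]{CIL} to $u$ and $\Phi_zv+C_\iota v^2$. The limiting subjet it gives for the latter function has the form $(0,Y)$, so $(p_2,Y/\Phi_z)$ is a limiting subjet of $u$ at $y_\eta$. Test the matrix inequality with $((1+\eta s)p_1,p_2)$, use \eqref{eq}, and let $\iota\to0$. This proves \eqref{sums}.

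Since $u(x_\eta)-u(y_\eta)=\eta+o(\eta)$ and $f-f_j$ is nondecreasing,
\[
f(u(x_\eta))-f(u(y_\eta))\ge\eta f_j'+o(\eta).
\]
Divide \eqref{sums} by $\eta$ and let $\eta\to0$. With $q=sp-H_x-H_zp$, we obtain
\[
f_j'+(2s+H_z)f\le D^2H^*[(p,|p|^2,q)]=\max_{w\in\mathbb R^n}\big\{2w\cdot q-D^2H[(p,|p|^2,w)]\big\}.
\]
The maximizer is affine in $s$, with derivative $H_{pp}^{-1}p$. So we can choose $s$ to make $p\cdot w=f$. Writing
\[
W=(p,|p|^2,w),\qquad\mathcal LH=D^2H[W]+2H_x\cdot w+3fH_z,
\]
we arrive at $\mathcal LH+f_j'\le0$.

\emph{Step 3: limits.} The last inequality reads
\[
\mathcal L\mathsf H+f_j'\,p\cdot\mathsf H_p+(k-1)(D\mathsf H\cdot W)^2\le0 .
\]
Since $p\cdot w=f$ and $\mathsf H_{pp}>0$ on $p^\perp$, the vector $w$ stays bounded as $k\to\infty$. In the limit we get a maximum point of $G_j$ at which $D\mathsf H\cdot W=0$ and $\mathcal L\mathsf H+f_j'\,p\cdot\mathsf H_p\le0$. The same relations then hold for $G_j$. The terms containing $f_j'$ now cancel, and we are left with
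\[
D\Pi\cdot W=|p|^2(f-f_j),\qquad|p|^2|w|^2+2f^2-3ff_j\le\mathcal L\Pi .
\]

These $w$ stay bounded as $j\to\infty$. Otherwise a limit of $w/|w|$ would be a tangent direction of nonpositive curvature at a contact point, against (iii). So at some contact point
\[
p\cdot w=f,\qquad D\Pi\cdot W=0,\qquad|p|^2|w|^2-f^2\le\mathcal L\Pi .
\]
Write $w=\varrho^2(\kappa+g\nu)$ with $\kappa\perp\nu$. Then $D\nu\cdot W=\varrho\kappa$ and $D^2\nu[W]=-\varrho^2(|\kappa|^2\nu+2g\kappa)$. Comparing with \eqref{TL}, we find $D\Pi\cdot W=\varrho\,T\Pi$ and $\mathcal L\Pi=\varrho^2(L\Pi+2g\,T\Pi)$. Therefore $T\Pi=0=TP$ and $L\Pi\ge\varrho^4|\kappa|^2=LP$.
\end{proof}

\section{A minimum principle}

For $P>0$ define
\[
J(z,P)=2\alpha\int_0^z\frac{s\,ds}{\varrho(s,P)^2},\qquad
\bar E=8\alpha\beta\int_0^\infty\Big(4+\frac{4\lambda s^{1+\gamma}}{1+\gamma}\Big)^{-3/2}s\,ds\in(0,\infty].
\]
For $x\ne0$ set
\begin{equation}\label{defE}
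\begin{aligned}
\cE(x,z,p)&=\min\bigg\{\bar E,\ \sup_{P'>\max\{P,0\}}\frac{|x|^2-J(z,P')}{(P')^{1/(2\beta)}}\bigg\},\\
\cE_u(x)&=\min_{p\in\partial u(x)}\cE(x,u(x),p).
\end{aligned}
\end{equation}
Both functions are positive and lower semicontinuous. By \eqref{hom}, they are invariant under the scaling of the equation.

\begin{theorem}[Minimum principle]\label{minp}
Let $u$ solve \eqref{eq} in a neighborhood of $\cA=\{r_1\le|x|\le r_2\}$, where $r_1>0$. Then $\min_{\cA}\cE_u=\min_{\partial\cA}\cE_u$.
\end{theorem}

We first describe the level sets of $\cE$. Fix $0<E<\bar E$ and put, for $P>0$,
\begin{gather*}
M=J+EP^{1/(2\beta)},\qquad A=\frac{\alpha z}\varrho,\qquad\omega=\frac{4\beta P}{\varrho^4},\qquad b=M-A^2,\\
\cR=\tfrac12(|x|^2-M),\qquad\zeta=x\cdot\nu-A,\qquad\sigma=|x|^2-(x\cdot\nu)^2,\qquad U=\frac z{|x|^\alpha}.
\end{gather*}
The functions $M$ and $A$ are $C^2$, because $zf(z)$ is $C^1$. By definition,
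\begin{equation}\label{bs}
b-\sigma=\zeta(2A+\zeta)-2\cR .
\end{equation}
From \eqref{hom} we get
\begin{equation}\label{ids}
TA=1+\omega,\quad T\omega=-4g\omega,\quad TM=2A,\quad\varrho^4A_P=-A,\quad\varrho^4M_P=\frac{2b}\omega .
\end{equation}
The last formula is Euler's identity for $M(s^\alpha z,s^{4\beta}P)=s^2M(z,P)$.

Let $t=x\cdot\kappa$, so that $|t|\le|\kappa|\sqrt\sigma$. By \eqref{TL},
\[
T(x\cdot\nu)=1+t,\qquad L(x\cdot\nu)=-|\kappa|^2x\cdot\nu-4gt,\qquad L|x|^2=2+4t.
\]
Together with \eqref{ids}, this gives
\begin{gather}
T\cR=\zeta,\qquad T\zeta=t-\omega,\qquad L\zeta=-|\kappa|^2\zeta-4g\,T\zeta,\label{Lz}\\
\omega L\cR=2t\omega-\omega^2-|\kappa|^2b\le-\big(|\kappa|\sqrt\sigma-\omega\big)^2-|\kappa|^2(b-\sigma).\label{LR}
\end{gather}

Next, $Tb=-2\omega A$, and so
\[
b(z,1)=E-8\alpha\beta\int_0^zs\,\varrho(s,1)^{-6}ds .
\]
Since $E<\bar E$, this function has exactly two zeros $z_-<0<z_+$, and it is positive between them. Put
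\[
\Theta_\pm(E)=z_\pm\,|A(z_\pm,1)|^{-\alpha}.
\]
These numbers depend continuously on $E$. As $\varrho^4>4F$, \eqref{hom} gives $|\Theta_\pm|>\tau_\pm$.

By homogeneity and \eqref{ids}, for $\pm z>0$ the function $M(z,\cdot)$ first decreases, while $b<0$, and then increases to infinity, while $b>0$. Its minimum is $(z/\Theta_\pm)^{2/\alpha}$. Hence the conditions $\cR=0$, $b\ge0$ have a solution $P$ exactly when $\Theta_-\le U\le\Theta_+$, and this solution is unique. We call it $\Pi_E(x,z)$. It is continuous in $(E,x,z)$. Where $\Theta_-<U<\Theta_+$, it is $C^2$ and $b>0$ on its graph. We also record that
\begin{equation}\label{comp}
M\text{ is comparable to }P^{1/(2\beta)}\text{ on }\{b\ge0\},\qquad\cR>0\text{ on }\{b\ge0,\ P<\Pi_E\},
\end{equation}
the first property being locally uniform in $E$. Finally, by \eqref{defE},
\begin{equation}\label{level}
\cE>E\iff\Theta_-(E)<U<\Theta_+(E)\ \text{ and }\ P<\Pi_E(x,z).
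\end{equation}
By continuity in $E$, the same holds with all inequalities non-strict.

Formulas \eqref{bs}--\eqref{LR} show that $L\cR\le0$ wherever $\cR=T\cR=0$. The next lemma makes this inequality strict, as long as $U$ stays away from $\Theta_\pm$.

\begin{lemma}[Barrier]\label{hopf}
Fix a compact interval $I\subset(0,\bar E)$, a closed annulus $\cA$ centered at the origin, a number $\theta>0$ and a smooth function $h(P)$. There is $N\ge1$ such that $\chi=e^{N(z+h(P))}$ has the following property. Given $s_0\ge0$, let $\eps>0$ be small enough, and let $E\in I$ and $0\le s\le s_0$. Then, in a neighborhood of the set
\begin{equation}\label{gap}
x\in\cA,\qquad\Theta_-(E)+\theta\le U\le\Theta_+(E)-\theta,
\end{equation}
the equation $\cR=\eps(\chi-s)$ defines a $C^2$ function $P=\Pi_E^s(x,z)$ close to $\Pi_E$, and $\Pi_E^s-\Pi_E$ has the sign of $s-\chi(z,\Pi_E)$.

Moreover, suppose that a solution $u$ satisfies \eqref{gap} at $x_0$, and that $P\le\Pi_E^s$ on the graph of $(u,\partial u)$ near $x_0$. Then this inequality is strict over $x_0$.
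\end{lemma}

\begin{proof}
On \eqref{gap} we have $b\ge b_0>0$ for $P$ near $\Pi_E$. The first assertion follows from \eqref{ids} and the implicit function theorem.

If the second fails, apply Lemma \ref{contact} to the balls $\{P\le\Pi^s_E\}$. It gives a point where $G=\cR-\eps(\chi-s)$ satisfies $G=TG=0$ and $LG\ge0$. There $\cR\le\eps\chi$ and $\zeta=\eps N\varrho\chi$. For small $\eps$, \eqref{bs} yields $\sigma\ge b_0/2$ and $b-\sigma\ge-C\eps N\chi$. Also
\[
L\chi=N\chi\big(N\varrho^2+g\varrho+h'\varrho^4|\kappa|^2\big).
\]
Thus, by \eqref{LR},
\[
LG\le-\omega^{-1}\big(|\kappa|\sqrt\sigma-\omega\big)^2-\eps N\chi\big(N\varrho^2-C-C|\kappa|^2\big),
\]
with $C$ independent of $N$ and $\eps$. Choose $N$ so that the last bracket is positive whenever $|\kappa|\sqrt\sigma\le2\omega$. For larger $\kappa$ the first term is at most $-|\kappa|^2\sigma/(4\omega)$, which absorbs $C\eps N\chi|\kappa|^2$ if $\eps$ is small. In both cases $LG<0$, a contradiction.
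\end{proof}

\begin{proof}[Proof of Theorem \ref{minp}]
Take $0<E_0<\min_\cA\cE_u$ and $E_0<E_1<\min_{\partial\cA}\cE_u$. We show that $\cE_u\ge E_1$ by continuation in $E\in I=[E_0,E_1]$. To keep $U$ away from $\Theta_\pm$, we cut a small cap off each ball $\{P\le\Pi_E\}$.

We work in the compact set of points $(E,x,z,p)$ with $E\in I$, $x\in\cA$ and $\cE\ge E$. By the \emph{graph} we mean the set of points $(x,u(x),p)$ with $x\in\cA$ and $p\in\partial u(x)$. For small $\delta>0$ put
\[
d=\delta z\varrho^2,\qquad\cF=\cR-d\zeta,\qquad\cD=\{P>0,\ z\zeta>0,\ \cF<0\}.
\]
The function $d$ is $C^2$ in $(z,P)$. In Steps 1--3, constants do not depend on $\delta$.

\emph{Step 1: the boundary of the cap.} We have $d\zeta=\delta z\varrho(x\cdot p-\alpha z)=O(\delta)$, and $|d|\le|A|$ for small $\delta$. Suppose that $P>0$, $z\zeta>0$ and $\cF\le0$. Then \eqref{bs} and \eqref{comp} give
\begin{equation}\label{cap}
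b\ge\sigma+\zeta^2,\qquad M\ge|x|^2-C\delta,\qquad P\ge c>0 .
\end{equation}
Take the closure of $\cD$ in all the variables $(E,x,z,p)$. By \eqref{comp} again, every point of $\overline\cD\setminus\cD$ with $P<\Pi_E$ lies on
\[
\Sigma=\{P\ge c,\ \cR=d\zeta>0\}.
\]

\emph{Step 2: $\Sigma$ is positively curved in $p$.} Fix $x$ and, say, $z>0$. The case $z<0$ is symmetric. The inequality $\cF\ge0$ reads
\[
x\cdot p-\alpha z-\Psi(|p|)\le0,\qquad\text{where }\Psi(\varrho)=\frac{\cR}{\delta z\varrho}.
\]
Since $\varrho\,\partial_\varrho=\varrho^4\partial_P$, on $\Sigma$ we have
\[
Q:=-\Psi'=\frac{b/\omega+\cR}d>0,\qquad|\Psi''|\le\frac Cd,\qquad\sigma\le b\le\omega dQ .
\]
As $x\cdot\nu>A>0$, the radial derivative $x\cdot\nu+Q$ is positive. So $\cF_P<0$ on $\Sigma$.

A nonzero tangent vector $e+s\nu$, with $e\perp\nu$, satisfies $x\cdot e+(x\cdot\nu+Q)s=0$. Hence $e\ne0$ and $s^2\le\sigma|e|^2/Q^2\le\omega d|e|^2/Q$. On this vector, the Hessian of $x\cdot p-\Psi(|p|)$ equals
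\[
\frac Q\varrho|e|^2-\Psi''s^2\ge\Big(\frac Q\varrho-\frac CQ\Big)|e|^2 .
\]
This is positive if $Q$ exceeds a constant $Q_0$. If $Q\le Q_0$, then $b$ and $\cR$ are $O(\delta)$, and \eqref{ids} gives
\[
\varrho^3(\cR/\varrho)''=-\frac{2A^2}\omega+O(\delta)=-\frac{2|x|^2}\omega+O(\delta)<0 .
\]
Then $\Psi''<0$, and the Hessian is again positive.

\emph{Step 3: on $\Sigma$, $T\cF=0$ implies $L\cF<0$.} We have $Td=d(\varrho/z+2g)$ and $Ld=T^2d+2|\kappa|^2d$. The condition $T\cF=0$ means $d\,T\zeta=\zeta(1-Td)$. By \eqref{Lz},
\begin{align*}
L\cF&=L\cR-\zeta\big(T^2d+2|\kappa|^2d\big)-2\,Td\,T\zeta+d\big(|\kappa|^2\zeta+4g\,T\zeta\big)\\
&=L\cR-|\kappa|^2d\zeta-\frac\zeta z\Big(2\varrho(1-Td)+z\,T^2d\Big).
\end{align*}
Here $L\cR\le0$ by \eqref{LR} and \eqref{cap}. Both $d\zeta$ and $\zeta/z$ are positive, while $Td$ and $T^2d$ are $O(\delta)$. Thus $L\cF<0$ for small $\delta$.

Let $Y$ be the compact set of pairs formed by $E\in I$ and a point of the graph, with $E=E_0$ or $x\in\partial\cA$. On $Y$ we have $\cE>E$, so $\Pi_E-P$ has a positive lower bound. By \eqref{comp} and \eqref{cap}, $Y$ misses $\overline\cD$ if $\delta$ is small. We now fix $\delta$.

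\emph{Step 4: the gap.} We claim that there is $\theta>0$ with the following property. If $E\in I$, $\cE_u\ge E$ in $\cA$, and the graph misses $\cD$, then
\begin{equation}\label{gap2}
\Theta_-(E)+2\theta\le\frac{u(x)}{|x|^\alpha}\le\Theta_+(E)-2\theta\quad\text{in }\cA .
\end{equation}

Suppose that $U$ is close to $\Theta_+$ and $x\cdot p>\alpha z$. Then $\varrho>\alpha z/|x|$ and $U>\tau_+$, so $P>0$ by \eqref{hom}. Outside $\cD$ we therefore have
\[
\delta z\varrho\,(x\cdot p-\alpha z)\le\cR\le\tfrac12|x|^2\big(1-(U/\Theta_+)^{2/\alpha}\big).
\]
It follows that $x\cdot p-\alpha z\le C(\Theta_+-U)$ on the whole graph, since this is trivial when $U$ is not close to $\Theta_+$. Along each ray from the origin, then,
\[
\partial_r(\Theta_+-U)\ge-C(\Theta_+-U)\quad\text{almost everywhere}.
\]
On $\{|x|=r_1\}$, the difference $\Theta_+-U$ has a positive lower bound by \eqref{level}. Gronwall's inequality gives the upper bound in \eqref{gap2}. The lower bound is symmetric.

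\emph{Step 5: continuation.} Take $\Pi_E^0<\Pi_E$ from Lemma \ref{hopf}, with $h=0$ and $s_0=0$. We take $\theta$ so small that \eqref{gap} holds on $Y$, and then $\eps$ so small that $P<\Pi_E^0$ on $Y$. Let $I'$ be the set of $E\in I$ for which the graph satisfies \eqref{gap} and $P\le\Pi_E^0$, and misses $\cD$. This set is closed and contains $E_0$.

Let $E\in I'$. Then \eqref{gap2} holds by Step 4. By Lemma \ref{hopf} and the choice of $\eps$, we have $P<\Pi_E^0$ on the graph. Consider the sets
\[
\cB(x,z)=\{p:P\le\Pi_E^0\}\setminus\cD .
\]
By Steps 1 and 2, they are star-shaped and locally convex, hence convex, and their radial functions are continuous in $(x,z,\nu)$. The graph can touch their boundaries only on $\Sigma$, and only over interior points of $\cA$. This is excluded by Lemma \ref{contact} with $G=\cF$ and Step 3. So the graph misses $\overline\cD$.

By compactness, a neighborhood of $E$ in $I$ lies in $I'$. Hence $I'=I$, and $\cE_u\ge E_1$ by \eqref{level}.
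\end{proof}

\section{Geometric regularity estimates}

In this section $c$ and $C$ depend only on $\gamma$, and they do not degenerate as $\gamma\to0$.

\begin{theorem}\label{three}
Let $u$ be a bounded solution of \eqref{eq} in $B_{r_2}(x_0)$. If $0<r_1\le r\le r_2$, then
\[
S(x_0,r)\le C\Big(S(x_0,r_1)+S(x_0,r_2)+\lambda^{\frac1{3-\gamma}}\Big).
\]
\end{theorem}

\begin{proof}
Let $x_0=0$ and call $\Lambda$ the sum in brackets, which we may assume positive. By Lemma \ref{basic}(i), on the spheres $|x|=r_1/2$ and $|x|=r_2/2$ we have
\[
|u(x)|\le C\Lambda|x|^\alpha,\qquad|p|\le C\Lambda|x|^\beta\quad\text{for }p\in\partial u(x).
\]
Take $P'=C'\Lambda^4|x|^{4\beta}$ with $C'$ large. Then $P'>P$ and $J(u,P')\le\alpha u^2(4P')^{-1/2}\le|x|^2/2$. Moreover $\bar E\ge c\lambda^{-2/(1+\gamma)}\ge c\Lambda^{-2/\beta}$. Hence $\cE_u>c\Lambda^{-2/\beta}$ on both spheres. By Theorem \ref{minp}, the same holds between them.

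At any point of this annulus, \eqref{defE} provides $P'\le C\Lambda^4|x|^{4\beta}$ with
\[
|x|^2\ge J(u,P')\ge\alpha u^2\big(4P'+4F(u)\big)^{-1/2}.
\]
For $U=u/|x|^\alpha$ this gives $\alpha^2U^4\le C\Lambda^4+4\lambda|U|^{1+\gamma}$, and so $|U|\le C\Lambda$. Finally, $|u|\le\Lambda r^\alpha$ in $B_{r_1/2}$, and $|U|\le2^\alpha\Lambda$ outside $B_{r_2/2}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $u$ be a bounded solution of \eqref{eq} in $B_R(x_0)$, of arbitrary sign, and let $x_0\in\mathcal Z(u)$. Put $\Lambda=S(x_0,R)+\lambda^{1/(3-\gamma)}$. Then
\begin{align*}
|u(x)|&\le C\Lambda\,|x-x_0|^{\frac4{3-\gamma}}&&\text{in }B_R(x_0),\\
|Du(x)|&\le C\Lambda\,|x-x_0|^{\frac{1+\gamma}{3-\gamma}}&&\text{almost everywhere in }B_{R/2}(x_0),
\end{align*}
where $C$ depends only on $\gamma$.
\end{theorem}

\begin{proof}
If $x_0$ is a one-phase zero, Lemma \ref{basic}(ii), applied to $u$ or $-u$, gives $S(x_0,r_1)\le\max\{\tau_+,\tau_-\}$ for all small $r_1$. The first estimate then follows from Theorem \ref{three}. In general, apply it at one-phase zeros $x_i\to x_0$, with radii $R-|x_i-x_0|$, and pass to the limit. The second estimate follows from the first and Lemma \ref{basic}(i).
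\end{proof}

Some restriction on $x_0$ is necessary, since one-dimensional solutions with $P>0$ cross zero with nonzero slope.

\section{Minimal growth rate and dimension estimates}

In this section $\lambda>0$. The lower bound of \cite[Theorem 6.1]{ALT}, with the constant of \cite{CJ}, does not need a sign condition.

\begin{lemma}[Nondegeneracy]\label{nondeg}
Let $u$ solve \eqref{eq} with $\lambda_+>0$. If $x_0\in\overline{\{u>0\}}$ and $B_r(x_0)\Subset\Omega$, then $\max_{\partial B_r(x_0)}u\ge\tau_+r^\alpha$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\theta<\tau_+$ close to $\tau_+$, and $y$ close to $x_0$ with $u(y)>0$. Let $\varphi_\iota=\theta(|x-y|^2+\iota)^{\alpha/2}$. For small $\iota>0$, the function $u-\varphi_\iota$ has an interior maximum larger than $u(y)/2$. There $\Delta_\infty\varphi_\iota\ge f(\varphi_\iota+u(y)/2)$. But as $\iota\to0$, $\Delta_\infty\varphi_\iota$ converges uniformly to $\theta^3\alpha^3\beta|x-y|^{\alpha\gamma}\le f(\varphi_0)$, a contradiction.
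\end{proof}

Define the free boundary
\[
\Gamma(u)=\Big\{x_0\in\Omega\cap\overline{\{u\ne0\}}:\ \liminf_{r\to0}S(x_0,r)<\infty\Big\}.
\]
By Theorem \ref{main}, it contains the boundary of the plateau. If $\lambda_-=0$, the strong maximum principle for infinity harmonic functions gives $\Gamma(u)\subset\overline{\{u>0\}}$, and symmetrically if $\lambda_+=0$. So Theorem \ref{three} and Lemma \ref{nondeg} yield
\[
0<\liminf_{r\to0}S(x_0,r)\le\limsup_{r\to0}S(x_0,r)<\infty\quad\text{for every }x_0\in\Gamma(u).
\]
Thus the exponent in Theorem \ref{main} is attained at every boundary point of the plateau.

\begin{remark}\label{example}
The bound of Lemma \ref{basic}(ii), which does not involve $\sup|u|$, has no sign-changing analogue. Let $n=2$ and $\lambda_\pm=1$. Let $\psi$ be an infinity harmonic function of \cite{A2} with homogeneity $j^2/(2j-1)>\alpha$. It is odd across each of its nodal lines. For $m>0$, solve \eqref{eq} in $B_1$ with $u_m=m\psi$ on $\partial B_1$.

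By uniqueness, $u_m$ has the same symmetries, and comparison in each nodal sector gives $|u_m|\le m|\psi|=o(|x|^\alpha)$. By Lemma \ref{nondeg}, the origin lies in the plateau of $u_m$. On the other hand, $u_m/m$ solves \eqref{eq} with $\lambda_\pm=m^{\gamma-3}$, and so converges to $\psi$ as $m\to\infty$. Hence $\sup_{B_r}|u_m|\to\infty$ for every $r>0$.
\end{remark}

To estimate the dimension we need a strong form of the minimum principle.

\begin{lemma}\label{strong}
For each compact interval $I\subset(0,\bar E)$ there is $R>1$, and for each $\theta>0$ there is $c>0$, with the following property. Let $E\in I$, and let $u$ solve \eqref{eq} near $\cA=\{1/R\le|x|\le R\}$. If $u$ satisfies $\cE_u\ge E$ and \eqref{gap} in $\cA$, then $\cE_u\ge E+c$ on $\partial B_1$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $\Pi_E$ is comparable to $|x|^{4\beta}$. Choose $R$ so that all values of $|\log\Pi_E|$ over $\partial\cA$ exceed all its values over $\partial B_1$ by at least one. Take $h(P)=-C(\log P)^2$ in Lemma \ref{hopf}. If $C$ is large, there is $s_1>0$ such that $\chi(z,\Pi_E)>s_1$ over $\partial B_1$ and $\chi(z,\Pi_E)<s_1$ over $\partial\cA$. Let $s_0$ exceed the maximum of $\chi(z,\Pi_E)$ over $\cA$, and fix $\eps$ accordingly.

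On the graph of $(u,\partial u)$ we have $P\le\Pi_E<\Pi_E^{s_0}$. Decrease $s$ from $s_0$ to $s_1$. A first contact with $\Pi_E^s$ cannot occur over $\partial\cA$, where $\Pi_E^s>\Pi_E$. By Lemma \ref{hopf}, it cannot occur inside either. So $P<\Pi_E^{s_1}\le\Pi_E-c'$ over $\partial B_1$, with $c'>0$ independent of $u$ and $E$. The conclusion follows from \eqref{gap}, \eqref{level} and uniform continuity in $E$.
\end{proof}

\begin{theorem}\label{dim}
Let $0<\gamma<3$, $\lambda>0$, and let $u$ be any solution of \eqref{eq}. Then $\Gamma(u)$, and in particular the boundary of the plateau, has Hausdorff dimension at most $n-1$.
\end{theorem}

\begin{proof}
We may assume $\lambda_+\ge\lambda_-$. It suffices to treat $\Gamma'=\Gamma(u)\cap\overline{\{u>0\}}$. Indeed, other points of $\Gamma(u)$ exist only if $\lambda_->0$. Near them, $-u$ is a non-negative solution with both coefficients equal to $\lambda_-$, and the same argument applies to it.

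\emph{Claim.} For each $x_0\in\Gamma'$ there are $\theta_-<0<\theta_+$ and $K\in\mathbb N$ such that
\begin{equation}\label{match}
q(x_0,r):=\max_{r\le|y-x_0|\le Kr}\frac{\max\{u(y)/\theta_+,\,u(y)/\theta_-\}}{|y-x_0|^\alpha}\longrightarrow1\quad\text{as }r\to0 .
\end{equation}

Let $x_0=0$ and $m(r)=\min_{\partial B_r}\cE_u$. By Theorem \ref{minp}, $m(r)\ge\min\{m(r_1),m(r_2)\}$ for $r_1<r<r_2$. So $E_*=\lim_{r\to0}m(r)$ exists. It is positive, by the first part of the proof of Theorem \ref{three}.

Suppose that $E_*=\bar E$. As $E\uparrow\bar E$ we have $z_+\to\infty$, and so $\Theta_+(E)\to\tau_+$ by \eqref{hom}. Then \eqref{level} gives $\limsup_{y\to0}u(y)/|y|^\alpha\le\tau_+$. By Lemma \ref{nondeg}, \eqref{match} holds with $\theta_+=\tau_+$, $K=1$ and $|\theta_-|$ large.

Suppose that $E_*<\bar E$. Put $\theta_\pm=\Theta_\pm(E_*)$, so that $\limsup_{r\to0}q\le1$ by \eqref{level}. Take $R$ from Lemma \ref{strong} for an interval $I$ centered at $E_*$, and let $K\ge R^2$. Assume that $q(0,r_i)$ stays below a number less than one along a sequence $r_i\to0$. Then there is $\theta>0$ such that, for every $E<E_*$ close enough to $E_*$, the rescalings $(Rr_i)^{-\alpha}u(Rr_i\,\cdot)$ satisfy the hypotheses of Lemma \ref{strong} for large $i$. Hence $m(Rr_i)\ge E+c$. Choosing $E>E_*-c$ contradicts the definition of $E_*$. The claim is proved.

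Fix $\eps\in(0,1)$. For each $x_0\in\Gamma'$, replace $\theta_\pm$ by rational numbers of slightly larger modulus, so that
\[
(1-\eps/K)^\alpha\le q(x_0,r)\le1\quad\text{for }0<r\le r_0,
\]
with $r_0$ rational. This splits $\Gamma'$ into countably many sets $\Gamma_i$, on each of which $\theta_\pm$, $K$ and $r_0$ are constant.

Let $x_0\in\Gamma_i$ and $r\le r_0/K$, and let $y$ attain the maximum defining $q(x_0,r)$. For any $x_1\in\Gamma_i$, the upper bound at $x_1$ and the lower bound at $x_0$ force
\[
|y-x_1|\ge(1-\eps/K)|y-x_0|\ge|y-x_0|-\eps r .
\]
So $B_{2r}(x_0)\setminus\Gamma_i$ contains a ball of radius $(1-\eps)r$, for all $x_0\in\Gamma_i$ and all small $r$. By a theorem of Mattila \cite[Chapter 11]{Ma}, a set with this property has Hausdorff dimension at most $d(n,\eps)$, where $d(n,\eps)\to n-1$ as $\eps\to0$. The same bound holds for the countable union $\Gamma'$. Let $\eps\to0$.
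\end{proof}

The solution $\tau_+(x_1^+)^\alpha$ shows that the bound $n-1$ is optimal.

\section{The limiting equation $\gamma=0$}\label{seczero}

Let now $\lambda_\pm>0$, with $f(z)=\lambda_+$ for $z>0$ and $f(z)=-\lambda_-$ for $z<0$. As usual for discontinuous equations, a solution is required to satisfy
\[
f_*(u)\le\Delta_\infty u\le f^*(u)
\]
in the viscosity sense, where $f_*$ and $f^*$ are the lower and upper semicontinuous envelopes of $f$. This is the two-phase membrane problem for $\Delta_\infty$. It includes the obstacle problem $\Delta_\infty u=\lambda_+\mathbf 1_{\{u>0\}}$, $u\ge0$.

\begin{theorem}\label{zero}
Theorems \ref{three} and \ref{main} hold for $\gamma=0$, with $\alpha=4/3$.
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{basic} and Theorem \ref{main} are unchanged, so we need only Theorem \ref{three}. By shrinking the ball, we may assume that $u$ is continuous on $\overline{B_{r_2}(x_0)}$.

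Let $u_\gamma$ solve \eqref{eq} with exponent $\gamma\in(0,1)$ and the boundary values of $u$. By Lemma \ref{basic}(i) and the barriers of Section 3, a subsequence converges uniformly as $\gamma\to0$. The limit $v$ solves the equation with $\gamma=0$ and has the same boundary values. It satisfies the inequality of Theorem \ref{three}, because the constant there stays bounded. It remains to show that $u=v$.

Suppose that $\max(u-v)>0$. Apply the theorem on sums to $u+\eta u^2$ and $v$, with $\eta>0$ small and a large quadratic penalization. We obtain interior points $x,y$ with $z:=u(x)>v(y)$, a vector $p$ and a matrix $Y$ such that
\[
(1+2\eta z)^3f_*(z)+\frac{2\eta|p|^4}{(1+2\eta z)^2}\le\langle Yp,p\rangle\le f^*(v(y))\le f_*(z).
\]
The first term is at least $f_*(z)$, and is strictly larger unless $z=0$. So $z=0$ and $p=0$. But then $v(y)<0$, and the middle inequality reads $0\le-\lambda_-$, which is false. Thus $u\le v$. Exchanging $u$ and $v$ completes the proof.
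\end{proof}

\end{document}
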